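\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\Hom}{\operatorname{Hom}^{+}(\R)}
\newcommand{\BMO}{\operatorname{BMO}(\R)}
\newcommand{\CMO}{\operatorname{CMO}(\R)}
\newcommand{\SQS}{\operatorname{SQS}(\R)}
\newcommand{\SSo}{\operatorname{SS}_{0}(\R)}
\newcommand{\CMs}{\operatorname{CM}_{s}(\HH)}

\title{\Large\bf A short proof of the boundary correspondence theorem
for strongly vanishing symmetric homeomorphisms}
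\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Shen proved that the strongly vanishing symmetric homeomorphisms of
the real line are the boundary values of those quasiconformal mappings whose
dilatations induce strongly vanishing Carleson measures. We give a short
direct proof by comparing both conditions with a local entropy of the
homeomorphism. One direction comes from a telescoping integral, the other
from an integration by parts. The proof uses no conformal welding,
Schwarzian derivatives or Littlewood--Paley theory, and nothing from the BMO
or VMO theory of the universal Teichm\"uller space.
\end{abstract}

\section{Introduction}

Throughout, $\HH=\{z=x+iy:y>0\}$ is the upper half plane and $\Hom$ is the
set of increasing homeomorphisms of $\R$ onto itself. A quasiconformal
(q.c.) extension of $h\in\Hom$ is a q.c.\ mapping $f$ of $\HH$ onto itself
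with boundary values $h$. Its complex dilatation $\mu_f=f_{\bar z}/f_z$
induces the measure
\[
d\lambda_f\doteq\frac{|\mu_f(z)|^2}{y}\,dxdy .
\]

The boundary correspondence problem asks which properties of $h$ match which
conditions on $\mu_f$. By the theorem of Beurling and Ahlfors \cite{BA}, a
q.c.\ extension exists exactly when $h$ is quasisymmetric, that is, when the
two halves of every interval have images of uniformly comparable lengths.
Dilatations that tend to zero at the boundary were treated by Carleson
\cite{Ca} and by Gardiner and Sullivan \cite{GS}. One calls $h$ strongly
quasisymmetric, and writes $h\in\SQS$, if there are $C_1,C_2>0$ with
\[
|h(A)|/|h(I)|\le C_1(|A|/|I|)^{C_2}
\]
for every interval $I$ and every measurable $A\subseteq I$. Such an $h$ is
locally absolutely continuous, and this class corresponds to $\lambda_f$
being a Carleson measure (see \cite{AZ,FKP,Se}). The further condition
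$\log h'\in\operatorname{VMO}$ corresponds to vanishing Carleson measures,
both on the circle \cite{SW} and on the line \cite{Sh,WM}.

The VMO class on the line is not the Cayley transform of the one on the
circle. To repair this, Liu and Shen \cite{LS} introduced the class
\[
\SSo\doteq\{h\in\SQS:\log h'\in\CMO\}
\]
of strongly vanishing symmetric homeomorphisms, where $\CMO$ is the closure
of $C_c(\R)$ in $\BMO$. They also introduced the class $\CMs$ of strongly
vanishing Carleson measures, whose definition is recalled in Section 2. Our
purpose is to give a simpler proof of their main result.

\begin{thm}[{\cite[Theorem 1.1]{LS}}]\label{main}
Let $h\in\Hom$. Then $h\in\SSo$ if and only if $h$ has a q.c.\ extension $f$
with $\lambda_f\in\CMs$.
\end{thm}

The only earlier proof known to us is the one in \cite{LS}. It first
establishes the conformal invariance of $\CMO$ and $\CMs$, which gives access
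to the circle theory of \cite{SW}. To extend $h$, it factors $h$ into maps
whose logarithmic derivatives have small BMO norm, applies Semmes' extension
\cite{Se} to each factor, and uses $L^4$ bounds for square and maximal
functions. The converse goes through conformal welding, the Schwarzian and
pre-Schwarzian derivatives, and the pull-back operator on BMO.

We stay on the line and work with one quantity. For locally absolutely
continuous $h$ it is the gap in Jensen's inequality,
\begin{equation}\label{gap}
E_h(I)=\log\Big(\frac1{|I|}\int_I h'\,dx\Big)-\frac1{|I|}\int_I\log h'\,dx ,
\end{equation}
which we call the entropy of $h$ on $I$. It is easy to describe $\SSo$ in
terms of $E_h$. To estimate $E_h$ by $\lambda_f$, we integrate the
differential inequality \eqref{key}, which holds for every q.c.\ self-mapping
of $\HH$ and is proved by completing a square. In the other direction, the
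classical Beurling--Ahlfors extension already does the job, with an absolute
constant and no smallness assumption.

\begin{thm}\label{ext}
Let $h\in\Hom$ be quasisymmetric and locally absolutely continuous, with
$\log h'$ locally integrable. Then its Beurling--Ahlfors extension $f$, given
by \eqref{BA}, satisfies
\[
\lambda_f\big(I\times(0,|I|)\big)\le150\,|I|\,E_h(3I)
\quad\text{for every interval } I.
\]
\end{thm}

Several of the ideas have a history. Boundedness of \eqref{gap} is
Hru\v{s}\v{c}ev's form of the $A_\infty$ condition \cite{Hr}, and the link
between small gaps of this kind and small mean oscillation is due to Sarason
\cite{Sa} and Korey \cite{Ko}. Logarithms of averages were telescoped,
dyadically or along the heat flow, by Fefferman, Kenig and Pipher \cite{FKP}
and Buckley \cite{Bu} (see also \cite{BES}). Proposition~\ref{square} is the
dyadic argument averaged over translations and dilations. Bounding the
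Beurling--Ahlfors dilatation by the deviation of $h$ from affine maps goes
back to \cite{Ca}; for a recent use see \cite[Lemma 6.15]{MY}. We know of no
earlier appearance of \eqref{key}, but it is in the spirit of the free
Lagrangians of Iwaniec and Onninen \cite{IO}, and of the integrations by
parts that compare a Green function with the distance to the boundary (see,
for instance, \cite{FLM}).

Section 2 lists the definitions and the classical results that we use.
Section 3 studies the entropy and proves Theorem~\ref{ext}.
Theorem~\ref{main} is proved in Section 4.

The letters $I$ and $J$ stand for compact intervals of positive length, and
$3I$ is the interval concentric with $I$ and three times as long. We write
$b_I$ for the mean of a function $b$ over $I$. The value of the constant $C$
may vary.

\section{Definitions and classical facts}

For $b\in L^1_{\rm loc}(\R)$ put $M_b(I)=(|b-b_I|)_I$. Thus $b\in\BMO$ means
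that $\|b\|_*=\sup_I M_b(I)$ is finite. Put $Q_I=I\times(0,|I|)$. A positive
measure $\lambda$ on $\HH$ is a Carleson measure if $F(I)=\lambda(Q_I)/|I|$
is bounded. It belongs to $\CMs$ if in addition
\begin{equation}\label{three}
\lim_{|I|\to0}F(I)=\lim_{|I|\to\infty}F(I)=0,\qquad
\lim_{|x|\to\infty}F(I+x)=0\ \text{ for each } I,
\end{equation}
the first two limits being uniform in the position of $I$.

It is convenient to merge these limits. Write $I\to\infty$ if
$|I|+|I|^{-1}+\operatorname{dist}(0,I)\to\infty$, and let $\V$ be the set of
bounded functions of intervals that tend to $0$ as $I\to\infty$. Every
$F\in\V$ satisfies \eqref{three}. For measures the converse also holds,
because $\lambda(Q_I)/|I|\le N\lambda(Q_{[0,N]+a})$ when $1/N\le|I|\le N$ and
$a$ is the left endpoint of $I$. Hence
\begin{equation}\label{CM}
\lambda\in\CMs\iff\lambda(Q_I)/|I|\in\V .
\end{equation}

If $I$ has left endpoint $a$, let $A_I(z)=a+|I|z$. For fixed $J$ we have
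$A_I(J)\to\infty$ as $I\to\infty$; an example is $A_I([-1,2])=3I$. We rescale
$h\in\Hom$ and its extensions $f$ by
\[
h^I\doteq A_{h(I)}^{-1}\circ h\circ A_I,\qquad
f^I\doteq A_{h(I)}^{-1}\circ f\circ A_I .
\]
Then $h^I$ fixes $0$ and $1$, $f^I$ extends $h^I$, and
$\mu_{f^I}=\mu_f\circ A_I$.

We shall use the following four classical results.

\medskip\noindent
{\bf (A)} (John--Nirenberg; see \cite[Chapter VI]{Ga}.) There are absolute
constants $c,C>0$ such that $(e^{|b-b_I|})_I\le1+C\|b\|_*$ for all $I$
whenever $\|b\|_*\le c$.

\medskip\noindent
{\bf (B)} (Neri \cite{Ne}, Uchiyama \cite{Uc}.) A function $b\in\BMO$ lies in
$\CMO$ if $M_b$ satisfies \eqref{three}. In particular, $M_b\in\V$ implies
$b\in\CMO$.

\medskip\noindent
{\bf (C)} (Beurling--Ahlfors \cite{BA}.) If $h$ is quasisymmetric, then
$f=u+iv$ is a q.c.\ extension of $h$, where
\begin{equation}\label{BA}
u=\frac1{2y}\int_{x-y}^{x+y}h(t)\,dt,\qquad
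v=\frac1y\Big(\int_x^{x+y}h(t)\,dt-\int_{x-y}^xh(t)\,dt\Big).
\end{equation}

\noindent
{\bf (D)} (Regularity, compactness and existence; see \cite{Ah,LV}.) A
$K$-q.c.\ mapping $f=u+iv$ lies in $W^{1,2}_{\rm loc}$. Its Jacobian
$\Jac=|f_z|^2-|f_{\bar z}|^2$ satisfies $\Jac>0$ and $|\nabla u|^2\le K\Jac$
a.e., and the integral of $\Jac$ over a Borel set is the area of the image.
Let $\F_K$ be the family of $K$-q.c.\ mappings of $\HH$ onto itself whose
boundary values fix $0$, $1$ and $\infty$. It is compact under locally
uniform convergence on $\HH\cup\R$. Each measurable $\mu$ with
$|\mu|\le(K-1)/(K+1)$ is the dilatation of exactly one member of $\F_K$. If
$f_n,f\in\F_K$ and $\mu_{f_n}\to\mu_f$ a.e., then $f_n\to f$. By passing to
subsequences, the same follows when $\mu_{f_n}\to\mu_f$ in
$L^2_{\rm loc}(\HH)$.

\section{Entropy and the Beurling--Ahlfors extension}

Let $\Phi(s)=s-1-\log s$, with $\Phi(0)=\infty$. This function is convex and
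nonnegative. Every $h\in\Hom$ is differentiable a.e., with
$h'\in L^1_{\rm loc}(\R)$, so we may define
\[
E_h(I)\doteq\int_0^1\Phi\big((h^I)'(t)\big)\,dt\in[0,\infty].
\]
If $h$ is locally absolutely continuous, then $\int_0^1(h^I)'dt=1$ and this
agrees with \eqref{gap}.

\begin{prop}\label{char}
Let $h\in\Hom$. Then $h\in\SSo$ if and only if $E_h\in\V$.
\end{prop}

\begin{proof}
For real-valued $b$ put $L_b(I)=\log(e^{b-b_I})_I\ge0$. We first check that
\begin{equation}\label{L}
b\in\CMO\ \Longrightarrow\ L_b\in\V .
\end{equation}
Given a small $\varepsilon>0$, write $b=g+r$ with $g\in C_c(\R)$ real-valued
and $\|r\|_*<\varepsilon$. By the Cauchy--Schwarz inequality and (A),
\[
2L_b\le L_{2g}+L_{2r}\le L_{2g}+C\varepsilon .
\]
Moreover $L_{2g}\in\V$, since $g$ is bounded and uniformly continuous, and
its support occupies a small proportion of any long or distant interval.
This proves \eqref{L}.

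$\Longrightarrow$ By \eqref{gap}, $E_h=L_{\log h'}$, and \eqref{L} applies.

$\Longleftarrow$ Let $M=\sup_IE_h(I)$. For
$m=\int_0^1(h^I)'dt=|h(I)|^{-1}\int_Ih'dx$, Jensen's inequality gives
$-1-\log m\le\Phi(m)\le M$. Thus $|h(I)|\le e^{M+1}\int_Ih'dx$ for every $I$,
so $h$ is locally absolutely continuous.

For each $\delta>0$ there is a constant $C_\delta$ with
$|\log s|\le\delta+C_\delta\Phi(s)$ for all $s>0$. Hence $b=\log h'$ is
locally integrable and
\[
M_b(I)\le2\int_0^1|\log(h^I)'|\,dt\le2\delta+2C_\delta E_h(I).
\]
So $M_b\in\V$, and $b\in\CMO$ by (B). Finally, \eqref{L} applied to $2b$
gives $(h'^2)_I\le Ce^{2b_I}\le C((h')_I)^2$. By the Cauchy--Schwarz
inequality, $|h(A)|/|h(I)|\le C(|A|/|I|)^{1/2}$ for measurable
$A\subseteq I$. Thus $h\in\SQS$.
\end{proof}

Next we show that the entropy on $I$ controls the deviation of $h$ from
affine maps on all subintervals of $I$ together.

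\begin{prop}\label{square}
Let $h\in\Hom$ be locally absolutely continuous, with $\log h'$ locally
integrable. Then for every $I$ and every $0<t<1$,
\[
\iint_{[a,a+\ell]\subseteq I}\big|h^{[a,a+\ell]}(t)-t\big|^2\,
\frac{da\,d\ell}{\ell}\le\frac12\,|I|\,E_h(I).
\]
\end{prop}

\begin{proof}
Put $S(J)=|J\cap I|\,E_h(J\cap I)\ge0$, with $S(J)=0$ if $|J\cap I|=0$. Cut
$J=[a,a+\ell]$ at $a+t\ell$ into a left part $J_1$ and a right part $J_2$. If
$J\subseteq I$ and $p=h^J(t)$, the integrals of $\log h'$ in \eqref{gap}
cancel and leave
\begin{equation}\label{split}
\begin{aligned}
\frac{S(J)-S(J_1)-S(J_2)}{\ell}
&=t\log\frac tp+(1-t)\log\frac{1-t}{1-p}\\
&=\int_t^p\frac{s-t}{s(1-s)}\,ds\ \ge\ 2(p-t)^2 .
\end{aligned}
\end{equation}
(This is Pinsker's inequality for two points.) As this holds for every $t$,
we have $S(J)\ge S(J_1)+S(J_2)$ for every $J\subset\R$ and every cut.
Consequently
\[
G(\ell)\doteq\frac1\ell\int_\R S([a,a+\ell])\,da
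=\frac1\ell\int_0^\ell\sum_{k\in\mathbb Z}S([a+k\ell,a+(k+1)\ell])\,da
\]
satisfies $0\le G\le S(I)$. Integrating the left side of \eqref{split} over
all $a\in\R$, we get
\[
2\int_{\{a:\,[a,a+\ell]\subseteq I\}}\big|h^{[a,a+\ell]}(t)-t\big|^2da
\le t\big(G(\ell)-G(t\ell)\big)+(1-t)\big(G(\ell)-G((1-t)\ell)\big).
\]
The right side telescopes against $d\ell/\ell$: for $0<s<1$ and
$0<\varepsilon<N$,
\[
\int_\varepsilon^N\big(G(\ell)-G(s\ell)\big)\frac{d\ell}\ell
=\int_{sN}^NG(\ell)\frac{d\ell}\ell
-\int_{s\varepsilon}^\varepsilon G(\ell)\frac{d\ell}\ell
\le S(I)\log\frac1s .
\]
Since $t\log\frac1t+(1-t)\log\frac1{1-t}\le\log2<1$, the result follows on
letting $\varepsilon\to0$ and $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Given $z=x+iy$, let $J=[x-y,x+y]$ and $\beta(t)=h^J(t)-t$. The
Beurling--Ahlfors extension of $h^J$ is $f^J$, and $\mu_f(z)$ is the
dilatation of $f^J$ at $(1+i)/2$. Write $f^J=u+iv$. Differentiating
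\eqref{BA}, we find at that point
\[
u_x=1,\quad u_y=-2\int_0^1\beta\,dt,\quad v_x=-4\beta(\tfrac12),\quad
v_y=1-4\int_{1/2}^1\beta\,dt+4\int_0^{1/2}\beta\,dt .
\]
Now $2f^J_{\bar z}=(u_x-v_y)+i(v_x+u_y)$, and
$2|f^J_z|\ge|f^J_z+f^J_{\bar z}|\ge u_x=1$. Therefore
\[
|\mu_f(z)|\le4\big|h^J(\tfrac12)-\tfrac12\big|+6\int_0^1|h^J(t)-t|\,dt .
\]
If $z\in Q_I$ then $J\subseteq3I$, and the substitution $a=x-y$, $\ell=2y$
turns $dxdy/y$ into $da\,d\ell/\ell$. Minkowski's integral inequality and
Proposition~\ref{square} give
\[
\lambda_f(Q_I)\le(4+6)^2\cdot\tfrac12\,|3I|\,E_h(3I)=150\,|I|\,E_h(3I).
\qedhere
\]
\end{proof}

\section{The boundary correspondence}

The following lemma is a converse to Theorem~\ref{ext}. It assumes no
regularity of the boundary values.

\begin{lem}\label{conv}
For each $K\ge1$ there is a continuous function $R:\F_K\to\R$, with
$R(\mathrm{id})=0$, such that every $f\in\F_K$ with boundary values $h$
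satisfies
\begin{equation}\label{convineq}
E_h([0,1])\le K\lambda_f(Q_{[-1,2]})+R(f).
\end{equation}
\end{lem}

\begin{proof}
Write $f=u+iv$ and set
\[
(X,Y)\doteq\frac yv\,(u_x,u_y),\qquad P\doteq\log\frac vy+X-1 .
\]
Fix $\varphi\in C_c^\infty((-1,2)\times(-1,1))$ such that
$0\le\varphi\le1$, $\varphi_y=0$ for $|y|\le1/2$, and
$\eta(x)\doteq\varphi(x,0)$ equals $1$ on $[0,1]$. Define
\[
R(f)\doteq\int_\R\eta'(x)\big(x-h(x)\big)\,dx
+\iint_\HH(\varphi_yP-\varphi_xY)\,dxdy .
\]
For the identity map $P=Y=0$, so $R(\mathrm{id})=0$.

\smallskip
\emph{Step 1: $R$ is well defined and continuous.}
Let $W_I=I\times[|I|/2,|I|]$. Since $\F_K$ is compact, the sets
$f(W_{[0,1]})$, $f\in\F_K$, lie in one compact subset of $\HH$. As
$|\nabla u|^2\le K\Jac$, the integral of $X^2+Y^2$ over $W_{[0,1]}$ is at
most a constant $C_K$. Replacing $f$ by $f^I$ replaces $(X,Y)$ by
$(X,Y)\circ A_I$, so the integral over $W_I$ is at most $C_K|I|^2$. Summing
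over the dyadic intervals $I\subseteq[-1,2]$ with $|I|\le1$, we obtain
\begin{equation}\label{L2}
\iint_\Omega(X^2+Y^2)\,dxdy\le6C_K,\qquad\Omega=(-1,2)\times(0,1).
\end{equation}
The term $\log(v/y)$ enters $R$ only on
$\HH\cap\operatorname{supp}\varphi_y$, which is compact. Thus $R$ is well
defined.

Let $f_n\to f$ in $\F_K$. Then $v_n\to v>0$ locally uniformly in $\HH$. The
gradients $\nabla u_n$ are bounded in $L^2_{\rm loc}(\HH)$ by (D), so they
converge weakly there to $\nabla u$. Hence $(X_n,Y_n)\to(X,Y)$ as
distributions and, by \eqref{L2}, weakly in $L^2(\Omega)$. The remaining
terms converge uniformly, so $R(f_n)\to R(f)$.

\smallskip
\emph{Step 2: a differential inequality.}
For $\psi,u\in W^{1,2}_{\rm loc}$ one has
$(\psi u_x)_y-(\psi u_y)_x=\psi_yu_x-\psi_xu_y$ as distributions, as is seen
by smoothing $u$. Taking $\psi=y/v$ gives $X_y-Y_x=u_x/v-y\Jac/v^2$. Since
$u_x+v_y=2\operatorname{Re}f_z$, the distribution $P_y-Y_x$ is the locally
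integrable function
\[
\frac{2\operatorname{Re}f_z}{v}-\frac{y\Jac}{v^2}-\frac1y
=\frac{|f_z|^2-\Jac}{y\Jac}-\frac1{y\Jac}\Big|f_z-\frac{y\Jac}v\Big|^2 .
\]
Dropping the last term, we obtain
\begin{equation}\label{key}
P_y-Y_x\le\frac{|\mu_f|^2}{(1-|\mu_f|^2)\,y}\le K\,\frac{|\mu_f|^2}{y}.
\end{equation}

Suppose for the moment that $\mu_f=0$ on a strip $0<y<\delta$. By Schwarz
reflection, $f$ extends conformally across $\R$. So $h$ is smooth, and $v/y$
is smooth up to $\R$ with boundary values $v_y=u_x=h'>0$. Hence $P$ and $Y$
are smooth near $\R$, and $P=\log h'$ on $\R$. Multiplying \eqref{key} by
$\varphi$ and integrating by parts gives
\[
-\int_\R\eta\log h'\,dx
\le K\lambda_f(Q_{[-1,2]})+\iint_\HH(\varphi_yP-\varphi_xY)\,dxdy .
\]
Add $\int\eta\,(h'-1)\,dx=\int\eta'\,(x-h)\,dx$ to both sides. The left side
becomes $\int\eta\,\Phi(h')\,dx\ge E_h([0,1])$, which proves
\eqref{convineq} in this case.

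\smallskip
\emph{Step 3: the general case.}
Let $f_n\in\F_K$ have dilatation $\mu_f$ for $y>1/n$ and $0$ elsewhere, and
let $h_n$ be its boundary values. By (D), $f_n\to f$. Let $D_mh$ be the step
function equal to $|h(J)|/|J|$ on each dyadic interval $J\subseteq[0,1]$ of
length $2^{-m}$. By Jensen's inequality and Step 2,
\[
\int_0^1\Phi(D_mh_n)\,dx\le\int_0^1\Phi(h_n')\,dx
\le K\lambda_f(Q_{[-1,2]})+R(f_n).
\]
Letting $n\to\infty$ gives
$\int_0^1\Phi(D_mh)\,dx\le K\lambda_f(Q_{[-1,2]})+R(f)$. Since $D_mh\to h'$
a.e.\ as $m\to\infty$, Fatou's lemma yields \eqref{convineq}.
\end{proof}

Theorem~\ref{main} is contained in the following statement.

\begin{thm}
For $h\in\Hom$, each of the following conditions implies the others:

{\rm(1)} $h\in\SSo$;

{\rm(2)} $E_h\in\V$;

{\rm(3)} the Beurling--Ahlfors extension $f$ of $h$ is q.c.\ and
$\lambda_f\in\CMs$;

{\rm(4)} $h$ has a q.c.\ extension $f$ with $\lambda_f\in\CMs$.
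\end{thm}

\begin{proof}
$(1)\Longleftrightarrow(2)$ is Proposition~\ref{char}, and
$(3)\Longrightarrow(4)$ is trivial.

$(2)\Longrightarrow(3)$. By (1), $h$ is locally absolutely continuous and
$\log h'$ is locally integrable. Taking $J=I$ and $t=1/2$ in \eqref{split}
gives $4p(1-p)\ge e^{-2E_h(I)}$ for $p=h^I(1/2)$. So $p$ stays away from $0$
and $1$, which means that $h$ is quasisymmetric. By (C) and
Theorem~\ref{ext}, $f$ is q.c.\ and $\lambda_f(Q_I)/|I|\le150E_h(3I)$. The
right side lies in $\V$, so $\lambda_f\in\CMs$ by \eqref{CM}.

$(4)\Longrightarrow(2)$. Let $f$ be $K$-q.c., so that $f^I\in\F_K$ for all
$I$. Lemma~\ref{conv} applied to $f^I$ gives
\begin{equation}\label{final}
0\le E_h(I)\le K\lambda_{f^I}(Q_{[-1,2]})+R(f^I).
\end{equation}
For each fixed $J$, a change of variables and \eqref{CM} show that
\[
I\longmapsto\lambda_{f^I}(Q_J)=|J|\,\frac{\lambda_f(Q_{A_I(J)})}{|A_I(J)|}
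\]
lies in $\V$. This takes care of the first term on the right of
\eqref{final}. Since
$\iint_{Q_J}|\mu_{f^I}|^2dxdy\le|J|\,\lambda_{f^I}(Q_J)$, it also shows that
$\mu_{f^I}\to0$ in $L^2_{\rm loc}(\HH)$ as $I\to\infty$. By (D),
$f^I\to\mathrm{id}$, and so $R(f^I)\to0$. Moreover $R$ is bounded, being
continuous on the compact family $\F_K$. Hence $E_h\in\V$.
\end{proof}

\begin{remark}
If one keeps the bounds and ignores the limits, the same argument shows that
$E_h$ is bounded if and only if $h$ has a q.c.\ extension $f$ for which
$\lambda_f$ is a Carleson measure. In view of \cite{Hr}, this recovers the
description of $\SQS$ recalled in the introduction, which was not used above.
\end{remark}

\begin{thebibliography}{99}\footnotesize
\bibitem{Ah} Ahlfors, L.V., Lectures on Quasiconformal Mappings, 2nd ed.,
Amer. Math. Soc., Providence, 2006.
\bibitem{AZ} Astala, K., Zinsmeister, M., Teichm\"uller spaces and BMOA,
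\emph{Math. Ann.}, 1991, \textbf{289}, 613--625.
\bibitem{BA} Beurling, A., Ahlfors, L.V., The boundary correspondence under
quasiconformal mappings, \emph{Acta Math.}, 1956, \textbf{96}, 125--142.
\bibitem{BES} Bortz, S., Egert, M., Saari, O., Carleson conditions for
weights: the quantitative small constant case, arXiv:2107.14217.
\bibitem{Bu} Buckley, S.M., Summation conditions on weights, \emph{Michigan
Math. J.}, 1993, \textbf{40}, 153--170.
\bibitem{Ca} Carleson, L., On mappings, conformal at the boundary,
\emph{J. Analyse Math.}, 1967, \textbf{19}, 1--13.
\bibitem{FKP} Fefferman, R., Kenig, C., Pipher, J., The theory of weights and
the Dirichlet problem for elliptic equations, \emph{Ann. of Math.} (2), 1991,
\textbf{134}, 65--124.
\bibitem{FLM} Feneuil, J., Li, L., Mayboroda, S., Green functions and smooth
distances, arXiv:2211.05318.
\bibitem{GS} Gardiner, F.P., Sullivan, D., Symmetric structures on a closed
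curve, \emph{Amer. J. Math.}, 1992, \textbf{114}, 683--736.
\bibitem{Ga} Garnett, J.B., Bounded Analytic Functions, Academic Press, New
York, 1981.
\bibitem{Hr} Hru\v{s}\v{c}ev, S.V., A description of weights satisfying the
$A_\infty$ condition of Muckenhoupt, \emph{Proc. Amer. Math. Soc.}, 1984,
\textbf{90}, 253--257.
\bibitem{IO} Iwaniec, T., Onninen, J., $n$-Harmonic mappings between annuli:
the art of integrating free Lagrangians, \emph{Mem. Amer. Math. Soc.}, 2012,
\textbf{218}, no. 1023.
\bibitem{Ko} Korey, M.B., Ideal weights: asymptotically optimal versions of
doubling, absolute continuity, and bounded mean oscillation, \emph{J. Fourier
Anal. Appl.}, 1998, \textbf{4}, 491--519.
\bibitem{LV} Lehto, O., Virtanen, K.I., Quasiconformal Mappings in the Plane,
2nd ed., Springer, Berlin, 1973.
\bibitem{LS} Liu, T., Shen, Y., The boundary correspondence under
quasiconformal mappings and VMO-Teichm\"uller space, arXiv:2411.16042.
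\bibitem{MY} Martin, G., Yao, C., Integrable distortion I: Weil--Petersson
circle homeomorphisms and the Schoen conjecture, arXiv:2610.25580.
\bibitem{Ne} Neri, U., Fractional integration on the space $H^1$ and its
dual, \emph{Studia Math.}, 1975, \textbf{53}, 175--189.
\bibitem{Sa} Sarason, D., Functions of vanishing mean oscillation,
\emph{Trans. Amer. Math. Soc.}, 1975, \textbf{207}, 391--405.
\bibitem{Se} Semmes, S., Quasiconformal mappings and chord-arc curves,
\emph{Trans. Amer. Math. Soc.}, 1988, \textbf{306}, 233--263.
\bibitem{Sh} Shen, Y., VMO-Teichm\"uller space on the real line, \emph{Ann.
Fenn. Math.}, 2022, \textbf{47}, 57--82.
\bibitem{SW} Shen, Y., Wei, H., Universal Teichm\"uller space and BMO,
\emph{Adv. Math.}, 2013, \textbf{234}, 129--148.
\bibitem{Uc} Uchiyama, A., On the compactness of operators of Hankel type,
\emph{Tohoku Math. J.}, 1978, \textbf{30}, 163--171.
\bibitem{WM} Wei, H., Matsuzaki, K., Beurling--Ahlfors extension by heat
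kernel, $A_\infty$-weights for VMO, and vanishing Carleson measures,
\emph{Bull. Lond. Math. Soc.}, 2021, \textbf{53}, 723--739.
\end{thebibliography}
\end{document}
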